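\documentclass[preprint,3p,12pt]{elsarticle}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\sd}{\mathbin{\triangle}}
\let\ge\geqslant \let\le\leqslant
\def\BBox{\hspace{1mm}\vrule height6pt width5.5pt depth0pt \hspace{6pt}}

\begin{document}

\begin{frontmatter}

\title{Fractal mountains in $L^p$ for arbitrary weights of loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A loop counting function adds up the weights of all loops in the walk encoded by the binary digits of its argument. Kutsenko found its $L^1$ and $L^\infty$ norms. We determine all the other $L^p$ norms up to constant factors, for arbitrary non-negative weights and in every dimension. For $p\ge1$ the norm is comparable to an explicit series of determinants, with constants independent of $p$. Pairs of loops alone determine it up to a factor of order $p^2$, and this order is sharp. For $p<1$ the answer is given by a power of an explicit matrix. We also find a necessary and sufficient condition for the function to be finite almost everywhere.
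\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec1}

The motivation of this paper is to read the size of a ``fractal mountain'' directly from the weights that define it. These functions were introduced by Kutsenko \cite{K1}. The binary digits of a point of $[-1,1]^N$ are taken as the steps of a walk, and the value $U$ at this point is the total weight of the loops of the walk. The main result of \cite{K1} gives $\|U\|_1$ and $\|U\|_\infty$ for all non-negative weights. Both norms are linear in the weights, so they do not see how loops depend on each other. They do not tell us whether $U\in L^p$ for other $p$, or even whether $U$ is finite almost everywhere.

We answer these questions with no restriction on the weights or on $N$. Theorem \ref{T1} shows that, for every $1\le p<\infty$, membership in $L^p$ is decided by an elementary series over pairs of loops, and it gives the sharp growth of the constant in $p$. Theorem \ref{T2} gives a series that is comparable to $\|U\|_p$ uniformly in $1\le p<\infty$. Theorem \ref{T3} covers $p<1$ and finiteness almost everywhere. As an application, loops obey the same integrability criteria as independent events if and only if $N\ge5$.

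The later papers on these functions deal mainly with $N=1$, geometric weights and integer $p$. In \cite{K2} the integer moments are written as contour integrals and the second moment is evaluated. In \cite{K3} all integer moments are evaluated for the simpler function that counts only returns to the origin. For equal weights on a finite time segment, $U$ is essentially the self-intersection local time, which has a large literature, see \cite{Ch}. We know of no earlier two-sided estimates for arbitrary weights and non-integer $p$.

In form, Theorem \ref{T1} is closest to Wolff's inequality \cite{HW} and its dyadic version by Cascante, Ortega and Verbitsky \cite{COV}. The dyadic proof uses the nesting of cubes, which loops do not have. The closest probabilistic result is the converse to the second moment method for two independent Markov chains. It goes back to Fitzsimmons and Salisbury \cite{FS}; see Lyons, Peres and Schramm \cite[Theorem 3.1]{LPS}, and \cite{Kh} for additive Brownian motion. It corresponds to $p=0$, and we borrow its martingale argument for loops of one scale and one position. The additional work is to combine all scales and positions of a single walk (Lemma \ref{L2}) and to get the right growth of moments (Lemma \ref{L3}). Finally, in the finiteness test we split the loops into a rarely visited family and a family of finite mean weight. This idea is taken from the work of Kolb and Savov on L\'evy processes \cite{KS}.

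\section{Norms of functions that count loops}\label{sec2}

Write each coordinate of a point of $[-1,1]^N$ as $\sum_{n\ge0}x_n2^{-n-1}$ with $x_n=\pm1$, and let $\xi_n\in\{-1,1\}^N$ be the vector of the $n$-th digits. We denote the normalized Lebesgue measure by $\P$, the integral with respect to it by $\E$, and put $\|f\|_p=(\E|f|^p)^{1/p}$. The steps $\xi_n$ are independent and uniformly distributed.

An interval is a set of non-negative integers $[s,t)=\{s,\dots,t-1\}$. Put $S(I)=\sum_{n\in I}\xi_n$ and $S_t=S([0,t))$. Let $\cI$ be the family of non-empty intervals of even length, since no other interval can be a loop. For finite weights $u_I\ge0$, the loop counting function is
$$
 U=\sum_{I\in\cI}u_IL_I,\qquad L_I=\one\{S(I)=0\}.
$$
The weight $u_{nm}$ of \cite{K1} is our $u_{[n,m+1)}$. Put
$$
 \beta=\frac N2,\qquad \pi_I=\E L_I=2^{-N|I|}\binom{|I|}{|I|/2}^N,\qquad \mu_I=u_I\pi_I,\qquad \E_If=\frac{\E(fL_I)}{\pi_I}.
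$$
In this normalization, the norms treated in \cite{K1} are $\|U\|_1=\sum\mu_I$ and $\|U\|_\infty=\sum u_I$.

Below, $c$ and $C$ are positive constants that depend only on $N$ and may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. Infinite values are allowed, with $0\cdot\infty=0$ and $\infty^0=1$. For intervals of any length, define
\begin{equation}\label{eV}
 \delta(I,J)=\frac{1+|I\sd J|}{1+|I\cup J|},\qquad V(I)=\sum_{J\in\cI}\frac{\mu_J}{\delta(I,J)^{\beta}},
\end{equation}
where $\sd$ is the symmetric difference. Since $\delta\le1$, we have $V\ge\E U$.

\begin{theorem}\label{T1}
For all non-negative weights and all $1\le p<\infty$,
\begin{equation}\label{eT1}
 cW_p\le\|U\|_p\le Cp^2W_p,\qquad\text{where}\quad W_p=\Big(\sum_{I\in\cI}\mu_IV(I)^{p-1}\Big)^{1/p}.
\end{equation}
In particular, $U\in L^p$ if and only if $W_p<\infty$. The order $p^2$ is sharp: for every $N$ and $p$ there are weights with $0<W_p<\infty$ and $\|U\|_p\ge cp^2W_p$.
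\end{theorem}

The proof needs three lemmas. Let $\rho_n(z)=\P(S_n=z)$. The standard bounds for the central binomial coefficient give
\begin{equation}\label{ebin}
 \rho_n(z)\le(1+n)^{-\beta},\qquad \pi_I\ge(2|I|)^{-\beta}.
\end{equation}
Suppose that a function $g\ge0$ does not depend on at least half of the steps $\xi_n$, $n\in I$. Integrating over these steps first and using \eqref{ebin}, we get
\begin{equation}\label{ehalf}
 \E_Ig\le2^N\E g.
\end{equation}

For $I_1,\dots,I_k\in\cI$, not necessarily distinct, put
\begin{equation}\label{eTheta}
 \Theta(I_1,\dots,I_k)=\det(1+\Gamma)^{-\beta},\qquad \Gamma=\big(|I_a\cap I_b|\big)_{a,b=1}^k,
\end{equation}
where $1$ is the identity matrix. The first lemma is a lattice form of the familiar Gaussian density formula.

\begin{lemma}\label{L1}
We have $c^k\Theta(I_1,\dots,I_k)\le\E(L_{I_1}\cdots L_{I_k})\le C^k\Theta(I_1,\dots,I_k)$. Moreover, for $I,J\in\cI$,
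\begin{equation}\label{epair}
 \E(L_IL_J)\asymp\Theta(I,J)\asymp\pi_I\pi_J\delta(I,J)^{-\beta},\qquad \E_IU\asymp V(I).
\end{equation}
\end{lemma}
{\it Proof.} The coordinates are independent, so we may take $N=1$.

For the upper bound, cut $\bigcup I_a$ at the endpoints of the $I_a$. This gives at most $2k$ intervals $e$. Let $v_e\in\{0,1\}^k$ record which $I_a$ contain $e$, so that $\Gamma=\sum_e|e|v_ev_e^T$. In the matrix with rows $v_e$, the ones in each column are consecutive. Such a matrix is totally unimodular, that is, all its minors are $0$ or $\pm1$. Expanding $\det(1+\Gamma)$ into principal minors of $\Gamma$ and using the Cauchy--Binet formula, we get
$$
 \det(1+\Gamma)\le8^k\max_R\prod_{e\in R}|e|,
$$
where $R$ runs over the sets for which the vectors $v_e$, $e\in R$, are linearly independent. Take the maximizing $R$ and fix all steps outside the intervals $e\in R$. All $I_a$ are loops exactly when $\sum_eS(e)v_e=0$, and this equation determines $S(e)$ for $e\in R$. By \eqref{ebin}, its probability is at most $\prod_{e\in R}|e|^{-1/2}\le8^{k/2}\det(1+\Gamma)^{-1/2}$.

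For the lower bound, call a pair $\{2n,2n+1\}$ cut if some $I_a$ contains exactly one of its elements. There are at most $2k$ cut pairs. Condition on $(\xi_{2n},\xi_{2n+1})=(1,-1)$ for all of them, an event of probability at least $16^{-k}$. Each $I_a$ either consists of whole pairs, or has an odd first element and an even last element. In both cases the cut pairs contribute $0$ to $S(I_a)$. Hence $(S(I_a))_{a=1}^k=X+X'$, where $X$ and $X'$ collect the first and the second steps of the uncut pairs. These vectors in $\Z^k$ are independent, symmetric and identically distributed, and their covariance matrix is at most $\Gamma$.

Put $|z|_\Gamma^2=\langle z,(1+\Gamma)^{-1}z\rangle$ and $B=\{z\in\Z^k:|z|_\Gamma^2\le2k\}$. Markov's inequality gives $\P(X\in B)\ge1/2$. The unit cubes centred at the points of $B$ lie in the ellipsoid $|z|_\Gamma\le2\sqrt k$, so $|B|\le C^k\det(1+\Gamma)^{1/2}$. The lower bound follows from
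$$
 \P(X+X'=0)=\sum_z\P(X=z)^2\ge\frac1{4|B|}.
$$

Finally, put $x=|I\cap J|/(1+|I|)$ and $y=|I\cap J|/(1+|J|)$. Then $\Theta(I,J)=\Theta(I)\Theta(J)(1-xy)^{-\beta}$. Both $1-xy$ and $\delta(I,J)$ lie between $\max(1-x,1-y)$ and $(1-x)+(1-y)$. This gives \eqref{epair}. \BBox

Split $\cI$ into the finite families
\begin{equation}\label{ebox}
 Q=Q(h,i)=\{I\in\cI:\ 2h\le|I|<4h,\ \ ih\le\min I<(i+1)h\},
\end{equation}
where $h=1,2,4,8,\dots$ and $i=0,1,2,\dots$. We call them boxes. For $f\ge0$, define the maximal functions
$$
 M_Qf=\max_{I\in Q}L_I\,\E_If,\qquad Mf=\sup_QM_Qf.
$$

\begin{lemma}\label{L2}
Let $1<q<\infty$, $q'=q/(q-1)$ and $0\le f\in L^q$. With $\Lambda=C(q')^6\|f\|_q$ for a suitable $C$, we have
\begin{equation}\label{emax}
 \sum_Q\E(M_Qf-\Lambda)_+^q\le\Lambda^q,\qquad\text{and hence}\qquad\|Mf\|_q\le2\Lambda.
\end{equation}
\end{lemma}
{\it Proof. Step 1: one box.} Adapting the argument of \cite{LPS}, we show that
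\begin{equation}\label{eloc}
 \|M_Qf\|_q\le8^\beta(q')^4\|f\|_q.
\end{equation}
Every $I\in Q(h,i)$ contains $O=[(i+1)h,(i+2)h)$. Let $\eta=(\eta_1,\dots,\eta_h)$ be the $h$ steps to the left of $O$ and $\zeta=(\zeta_1,\dots,\zeta_{3h})$ the $3h$ steps to its right, both numbered away from $O$. Put $X_a=\eta_1+\dots+\eta_a$ and $Z_b=\zeta_1+\dots+\zeta_b$. For each $I\in Q$ there are $a,b$ with $S(I)=X_a+S(O)+Z_b$. We regard these sums as elements of the group $\mathbb T=(\Z/11h\Z)^N$, in which their distinct values remain distinct. Let $\nu$ be the product of the law of $(\eta,\zeta)$ and the counting measure on $\mathbb T$. On functions of $(\eta,\zeta,z)$, $z\in\mathbb T$, define
$$
 \cA_ag=\E'g(\eta',\zeta,z+X_a-X_a'),\qquad \cB_bg=\E'g(\eta,\zeta',z+Z_b-Z_b'),
$$
where primes denote independent copies and $\E'$ averages over them.

The shift $z\mapsto z+X_a$ preserves $\nu$. Therefore $\cA_a$ is the $\nu$-conditional expectation given $(\zeta,z,\eta_1,\dots,\eta_a)$, followed by the one given $(\zeta,z+X_a,\eta_{a+1},\dots,\eta_h)$. The first $\sigma$-field increases with $a$ and the second decreases. The same holds for $\cB_b$. For $g\ge0$, four applications of Doob's inequality show that $g^*=\max_{a,b}\cB_b\cA_ag$ satisfies $\|g^*\|_{L^q(\nu)}\le(q')^4\|g\|_{L^q(\nu)}$.

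Take $g(\eta,\zeta,z)=\E(f\one\{S(O)=z\}\mid\eta,\zeta)$. At every point with $z+X_a+Z_b=0$ we have $\cB_b\cA_ag=\E(fL_I)$. By \eqref{ebin}, it follows that $M_Qf\le(8h)^\beta g^*(\eta,\zeta,S(O))$ and
$$
 \E(M_Qf)^q\le(8h)^{\beta q}h^{-\beta}\int(g^*)^q\,d\nu.
$$
H\"older's inequality and \eqref{ebin} give $\int g^qd\nu\le h^{-\beta(q-1)}\E f^q$. This proves \eqref{eloc}.

{\it Step 2: decomposition of $f$.} We may assume $\|f\|_q>0$. For $D\subset\mathbb R$ put $f_D=\E(f\mid\xi_n,\ n\in D)$, and let $f^*$ be the supremum of $f_D$ over all intervals, including the empty one. We obtain $f_{[s,t)}$ by conditioning on $(\xi_n)_{n\ge s}$ and then on $(\xi_n)_{n<t}$. So Doob's inequality gives $\|f^*\|_q\le(q')^2\|f\|_q$.

Fix $\alpha\in\{0,\frac13\}$. We call the real intervals $2^j([0,1)+i+(-1)^j\alpha)$, $j\ge0$, $i\in\Z$, the cells of the grid $\alpha$. A cell $D$ of length $|D|>1$ is the union of two cells $D_1,D_2$ of half the length. Put $\lambda_l=2^{l+1}\|f^*\|_q$ for $l\ge0$, so that $\P(f^*>\lambda_l)\le1/2$. Define
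$$
 E_{D,l}=\{f_D>\lambda_l,\ \text{and}\ f_{D'}\le\lambda_l\ \text{for all cells}\ D'\subsetneq D\}.
$$
For fixed $l$, let $r_D\ge1/2$ be the probability that $f_{D'}\le\lambda_l$ for all cells $D'\subseteq D$. Disjoint cells carry independent steps, so
$$
 \P(E_{D,l})=r_{D_1}r_{D_2}-r_D\le\ln r_{D_1}+\ln r_{D_2}-\ln r_D,
$$
where $r_{D_1}=r_{D_2}=1$ if $|D|=1$. Sum this over all subcells of finitely many disjoint cells $T$. The sum telescopes to $-\ln\prod_Tr_T$, and $\prod_Tr_T\ge\P(f^*\le\lambda_l)$, again by independence. Hence
\begin{equation}\label{etree}
 \sum_D\P(E_{D,l})\le-\ln\P(f^*\le\lambda_l)\le2\P(f^*>\lambda_l).
\end{equation}
The function $g_D=\sum_l2\lambda_l\one_{E_{D,l}}$ depends only on the steps in $D$. If $\lambda_l<f_D\le2\lambda_l$, then $E_{D',l}$ occurs for some cell $D'\subseteq D$. Also $g_D\le4\sup_l\lambda_l\one_{E_{D,l}}$. Together with \eqref{etree}, these two facts give
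\begin{equation}\label{edec}
 f_D\le\lambda_0+\sum_{D'\subseteq D}g_{D'},\qquad \sum_D\E g_D^s\le4^{s+1}\E(f^*)^s\quad(s=1,q).
\end{equation}

{\it Step 3: all boxes.} We use the well-known one-third trick. Let $I\in Q(h,i)$ and choose $j$ with $3|I|\le2^j<6|I|$. The endpoints of the cells of length $2^j$ in the two grids are at least $|I|$ apart. So $I$ lies in a cell $D$ of this length in one of the grids. By \eqref{edec} for that grid,
$$
 \E_If=\E_If_D\le\lambda_0+\sum_{D'\subseteq D}\E_Ig_{D'}.
$$
By \eqref{ehalf} and \eqref{edec}, the cells with $|D'|\le|I|/2$ contribute at most $2^{N+4}\E f^*$ in total. The other cells have lengths between $h$ and $24h$ and lie in $[(i-25)h,(i+25)h]$. Let $\cN(Q)$ be the set of cells of either grid with these two properties. We have proved that
$$
 M_Qf\le C\|f^*\|_q+\sum_{D\in\cN(Q)}M_Qg_D.
$$
The size of $\cN(Q)$ is bounded by an absolute constant, and so is the number of boxes $Q$ for which $\cN(Q)$ contains a given cell. By \eqref{eloc} and \eqref{edec},
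$$
 \sum_Q\E\Big(\sum_{D\in\cN(Q)}M_Qg_D\Big)^q\le\big(C(q')^4\|f^*\|_q\big)^q.
$$
Since $\|f^*\|_q\le(q')^2\|f\|_q$, we obtain \eqref{emax}. \BBox

\begin{lemma}\label{L3}
Suppose that finitely many weights are non-zero and that $V(I)\le1$ whenever $u_I>0$. Then $\E U^r\le(Cr^2)^r\,\E U$ for every integer $r\ge3$.
\end{lemma}
{\it Proof.} We may assume $U\not\equiv0$. Then $\E U\le1$, because $V\ge\E U$.

{\it Step 1: $V(H)\le2^N$ for every interval $H$.} This is the classical nearest point argument of potential theory. First we check that
\begin{equation}\label{etri}
 \delta(I,J)\le4\varepsilon,\qquad\text{where}\quad\varepsilon=\max\{\delta(I,H),\delta(H,J)\}.
\end{equation}
This is clear if $\varepsilon\ge1/2$. If $\varepsilon<1/2$, then $1+|I\cup H|<2|I\cap H|\le2|I|$ and likewise $1+|J\cup H|<2|J|$. So
$$
 1+|I\sd J|\le(1+|I\sd H|)+(1+|H\sd J|)\le2\varepsilon(|I|+|J|),
$$
which gives \eqref{etri}. Now let $I$ minimize $\delta(I,H)$ among the intervals of positive weight. Then $\delta(I,J)\le4\delta(H,J)$ whenever $u_J>0$, and hence $V(H)\le4^\beta V(I)\le2^N$.

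{\it Step 2: the right ends of loops.} Put
$$
 A_t=\sum_su_{[s,t)}L_{[s,t)},\qquad \sigma_t=\sum_{j\le t}A_j,\qquad Y_t=\E(U-\sigma_{t-1}\mid\xi_0,\dots,\xi_{t-1}),
$$
where intervals of odd length have weight $0$. We need a form of the dyadic inequality of \cite[Section 2]{COV} with an explicit constant. From $U^r=r(r-1)\int_0^Uv^{r-2}(U-v)\,dv$, conditioning and H\"older's inequality, we get
$$
 \frac{\E U^r}{r}\le(r-1)\,\E\sum_t\int_{\sigma_{t-1}}^{\sigma_t}v^{r-2}Y_t\,dv
 \le(r-1)\Big(\frac{\E U^r}r\Big)^{\frac{r-2}{r-1}}\Big(\E\sum_tA_tY_t^{r-1}\Big)^{\frac1{r-1}}.
$$
Therefore
\begin{equation}\label{eone}
 \E U^r\le r^r\sum_t\E(A_tY_t^{r-1})=r^r\sum_{I=[s,t)\in\cI}\mu_I\,\E_IY_t^{r-1}.
\end{equation}

{\it Step 3: the left ends of loops.} Fix $I=[s,t)\in\cI$ and put $m=(s+t)/2$. For $i<t$ define the even function $\varphi_i(z)=\sum_{j\ge t}u_{[i,j)}\rho_{j-t}(z)$. The intervals that start at or after $t$ contribute at most $\E U\le1$ to $Y_t$. The others contribute $\sum_{i<t}\varphi_i(S_t-S_i)$. When $I$ is a loop we have $S_t=S_s$, and so
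\begin{equation}\label{ethree}
 Y_t\le1+\sum_{i\le s}\varphi_i(S_s-S_i)+\sum_{s<i\le m}\varphi_i(S_i-S_s)+\sum_{m<i<t}\varphi_i(S_t-S_i).
\end{equation}
Let $Z$ be any of these three sums, considered under $\P$. Order its terms by decreasing $i$ for the first and third sums, and by increasing $i$ for the second. The arguments of the $\varphi_i$ are then successive positions of a random walk. Given this walk up to the term $i=a$, the expected sum of this term and all later ones is at most
$$
 \sum_{i<t\le j}\frac{u_{[i,j)}}{(1+|a-i|+j-t)^{\beta}}\le2^\beta V([a,t))\le C.
$$
Here we used \eqref{ebin}, the identity $|[a,t)\sd[i,j)|=|a-i|+j-t$, and Step 1. Bound $Z^k$ by $k!$ times the sum over ordered $k$-tuples of terms, and sum from the last index to the first, as in the classical lemma of Khas'minskii. This gives $\E Z^k\le k!\,C^k$.

Each of the three sums is independent of at least half of the steps in $I$. So \eqref{ehalf} and \eqref{ethree} give $\E_IY_t^{r-1}\le(Cr)^r$. It remains to substitute this into \eqref{eone}. \BBox

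\medskip
{\it Proof of Theorem \ref{T1}.} By monotone convergence we may assume that finitely many weights are non-zero. The case $p=1$ is an identity, so let $p>1$. By H\"older's inequality and Lemma \ref{L2},
$$
 \sum_I\mu_I(\E_IU)^{p-1}\le\E\big(U(MU)^{p-1}\big)\le\|U\|_p\|MU\|_p^{p-1}\le\big(C(p')^6\big)^{p-1}\E U^p.
$$
Since $(p')^{p-1}\le e$ and $\E_IU\asymp V(I)$, this is the lower bound in \eqref{eT1}. For $p\le2$ the upper bound follows from Jensen's inequality:
$$
 \E U^p=\sum_I\mu_I\,\E_IU^{p-1}\le\sum_I\mu_I(\E_IU)^{p-1}.
$$

For $p>2$ we use the interpolation argument of Marcinkiewicz. For $j\in\Z$, let $U_j$ be the sum of $u_IL_I$ over the intervals with $2^{j-1}<V(I)\le2^j$, and put $m_j=2^{-j}\E U_j$. Then $\sum_j2^{jp}m_j\le2^pW_p^p$. Let $r=\lceil2p\rceil$. Lemma \ref{L3} applies to $2^{-j}U_j$ and gives $\|U_j\|_r\le Cr^22^jm_j^{1/r}$. Hence there is $B=Cp^2\ge1$ such that for all $l\in\Z$
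$$
 \Big\|\sum_{j\le l}U_j\Big\|_r\le Cr^22^l\sum_{j\le l}2^{\frac{j-l}4}\Big(2^{\frac{3r(j-l)}4}m_j\Big)^{1/r}\le B2^l\Big(\sum_{j\le l}2^{\frac{3p(j-l)}2}m_j\Big)^{1/r}.
$$
Apply Markov's inequality with exponent $r$ to this sum, and with exponent $1$ to $\sum_{j>l}U_j$. We get
$$
 \P(U>B2^{l+1})\le\sum_{j\le l}2^{\frac{3p(j-l)}2}m_j+\sum_{j>l}2^{j-l}m_j.
$$
Since $\sum_{d\ge0}2^{-pd/2}+\sum_{d\ge1}2^{-(p-1)d}\le3$, it follows that
$$
 \E U^p\le\sum_l(B2^{l+2})^p\,\P(U>B2^{l+1})\le3(4B)^p\sum_j2^{jp}m_j\le3(8B)^pW_p^p.
$$
This is the upper bound. Its sharpness is proved in Example 4 below. \BBox

The factor $p^2$ disappears if larger groups of loops are taken into account.

\begin{theorem}\label{T2}
Let $1\le p<\infty$ and $k=\max\{1,\lfloor p\rfloor-1\}$. With $\Theta$ given by \eqref{eTheta}, define $T_p$ by
\begin{equation}\label{eT2}
 T_p^p=\sum_{I\in\cI}u_I\Theta(I)\bigg(\sum_{J_1,\dots,J_k\in\cI}u_{J_1}\cdots u_{J_k}\frac{\Theta(I,J_1,\dots,J_k)}{\Theta(I)}\bigg)^{\frac{p-1}k}.
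\end{equation}
Then $cT_p\le\|U\|_p\le CT_p$ for all non-negative weights, with constants independent of $p$. Let $\widetilde T_p$ be obtained by replacing each $\Theta$ in \eqref{eT2} with the probability that all its arguments are loops. Then for $p\ge2$
\begin{equation}\label{eT2b}
 \widetilde T_p\le\|U\|_p\le(Cp^{30})^{1/p}\,\widetilde T_p.
\end{equation}
\end{theorem}
{\it Proof.} For $p\le2$ we have $T_p\asymp W_p$ by \eqref{epair}, and Theorem \ref{T1} applies. Lemma \ref{L1} gives $c^pT_p^p\le\widetilde T_p^p\le C^pT_p^p$, so it remains to prove \eqref{eT2b}. We may assume that $U\not\equiv0$ and that finitely many weights are non-zero. Put $r=p-1$, $s=p-\frac12$ and
$$
 \Phi(y)=\sum_I\mu_I(\E_IU^y)^{r/y},\qquad y>0.
$$
This function is non-decreasing, $\Phi(k)=\widetilde T_p^p$ and $\Phi(r)=\E U^p$. Since $k\le r$, we get the left inequality. Next, apply Lemma \ref{L2} to $f=U^s$ with $q=p/s$, so that $q'=2p$:
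$$
 \Phi(s)\le\E\big(U(Mf)^{r/s}\big)\le\|U\|_p\,\|Mf\|_{q}^{r/s}\le Cp^6\,\Phi(r).
$$
Define $\theta\in[0,1)$ by $1/r=(1-\theta)/k+\theta/s$. Then $\theta/(1-\theta)=2s(r-k)/k\le5$. H\"older's inequality, first for $\E_I$ and then for the sum over $I$, gives $\Phi(r)\le\Phi(k)^{1-\theta}\Phi(s)^\theta$. Hence $\Phi(r)\le(Cp^6)^5\Phi(k)$. \BBox

{\bf Remark.} We have $\widetilde T_p=\|U\|_p$ for every integer $p\ge1$. By \eqref{eT2b}, the relative error for other $p\ge2$ is $O(p^{-1}\ln p)$, uniformly in the weights, and $\widetilde T_p\to\|U\|_\infty$ as $p\to\infty$. So $\widetilde T_p$ joins the two formulas of \cite{K1}.

\medskip
We turn to $p<1$, and discard the intervals of zero weight. For a finite family $F\subset\cI$, put $U_F=\sum_{I\in F}u_IL_I$ and define the vector and the matrix
$$
 a_F=(\sqrt{\mu_I})_{I\in F},\qquad G_F=\bigg(\sqrt{\frac{u_Iu_J}{\pi_I\pi_J}}\ \sum_{z\in\Z^N}\rho_{|I\cap J|}(z)\rho_{|I\setminus J|}(z)\rho_{|J\setminus I|}(z)\bigg)_{I,J\in F}.
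$$
The sum over $z$ equals $\E(L_IL_J)$, so $G_F$ is a Gram matrix. It is positive definite, because the functions $L_J$ are linearly independent. Indeed, let $\chi_I$ be the product of the first coordinates of $\xi_n$, $n\in I$. Then $\E(\chi_IL_I)=\pm\pi_I$, while $\E(\chi_IL_J)=0$ unless $I\subseteq J$.

\begin{theorem}\label{T3}
i) For all non-negative weights and all $0\le p\le1$,
\begin{equation}\label{eT3}
 \sup_F\langle a_F,G_F^{p-1}a_F\rangle\le\E U^p\le C\sup_F\langle a_F,G_F^{p-1}a_F\rangle,
\end{equation}
where $F$ runs over finite families and $\E U^0$ means $\P(U>0)$.

ii) Either $U<\infty$ almost everywhere or $U=\infty$ almost everywhere. The first case holds if and only if
\begin{equation}\label{eW}
 \sum_Q\langle a_Q,(1+G_Q)^{-1}a_Q\rangle<\infty,
\end{equation}
where the sum is over the boxes \eqref{ebox}.
\end{theorem}
{\it Proof.} We first show that for every finite $F$ and every $t>0$
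\begin{equation}\label{eres}
 c\kappa\le\langle a_F,(t+G_F)^{-1}a_F\rangle\le\kappa,\qquad\text{where}\quad\kappa=\E\frac{U_F}{t+U_F}.
\end{equation}
The middle term is the maximum of $2\langle a_F,v\rangle-\langle v,(t+G_F)v\rangle$ over real vectors $v$. Put $v_I=\sqrt{\mu_I}\,w_I$ and $X=\sum_{I\in F}w_Iu_IL_I$. The expression to be maximized becomes
\begin{equation}\label{evar}
 \E\Big(2X-t\sum_{I\in F}w_I^2u_IL_I-X^2\Big).
\end{equation}
The integrand vanishes where $U_F=0$. Elsewhere $\sum w_I^2u_IL_I\ge X^2/U_F$, so the integrand is at most $U_F/(t+U_F)$. This is the upper bound in \eqref{eres}.

For the lower bound take $w_I=\varepsilon\,\E_I\big((t+U_F)^{-1}\big)$ with $\varepsilon>0$. Then $\E X=\varepsilon\kappa$. Since $w_I\le\varepsilon/t$, we also have $t\sum\mu_Iw_I^2\le\varepsilon^2\kappa$. By Lemma \ref{L2},
$$
 \E X^2=\varepsilon\sum_{I\in F}u_I\,\E\Big(\frac{L_I}{t+U_F}\Big)\E_IX\le\varepsilon\,\E\Big(\frac{U_F}{t+U_F}\,MX\Big)\le C\varepsilon\sqrt\kappa\,\|X\|_2,
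$$
so $\E X^2\le C^2\varepsilon^2\kappa$. For $\varepsilon=1/(1+C^2)$ the value of \eqref{evar} is at least $\varepsilon\kappa$. This proves \eqref{eres}.

i) Let $0<p<1$. For $\lambda>0$ we have $\int_0^\infty t^{p-1}(t+\lambda)^{-1}dt=b_p\lambda^{p-1}$, where $b_p>0$ does not depend on $\lambda$. Multiply \eqref{eres} by $t^{p-1}/b_p$ and integrate. This gives $c\,\E U_F^p\le\langle a_F,G_F^{p-1}a_F\rangle\le\E U_F^p$. For $p=0$ the same follows by letting $t\to0$ in \eqref{eres}, and for $p=1$ it is trivial. Taking the supremum over $F$, we get \eqref{eT3}.

ii) For fixed $s$, divergence of $R_s=\sum_tu_{[s,t)}L_{[s,t)}$ is unaffected by finite permutations of $\xi_s,\xi_{s+1},\dots$. By the Hewitt--Savage law it has probability $0$ or $1$. If this probability is $1$ for some $s$, then $U=\infty$ almost everywhere. Otherwise $\{U=\infty\}$ differs by a null set from the tail event $\bigcap_n\{\sum_{s\ge n}R_s=\infty\}$. So $\P(U=\infty)$ is $0$ or $1$.

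By \eqref{eres}, condition \eqref{eW} is equivalent to $\sum_Q\E\min(U_Q,1)<\infty$. If this holds, then $\sum_Q\min(U_Q,1)<\infty$ almost everywhere. Each $U_Q$ is finite, so $U=\sum_QU_Q<\infty$ almost everywhere.

Conversely, let $U<\infty$ almost everywhere. Choose $t$ so large that $\Lambda\le1/4$ in Lemma \ref{L2} for $q=2$ and $f=\one\{U>t\}$. Let $\mathcal E=\{I:\E_If>1/2\}$. For $I\notin\mathcal E$ we have $\mu_I\le2\E(u_IL_I\one\{U\le t\})$, and hence $\sum_{I\notin\mathcal E}\mu_I\le2t$. If some $I\in Q\cap\mathcal E$ is a loop, then $M_Qf>1/2$. Therefore
$$
 \sum_Q\E\min(U_Q,1)\le2t+\sum_Q\P(M_Qf>1/2)\le2t+16\sum_Q\E(M_Qf-\Lambda)_+^2,
$$
and the right side is finite by \eqref{emax}. \BBox

\section{Examples}\label{sec3}

Write $I\sim J$ if $\delta(I,J)<1/2$. In this case $1+|I\cup J|<2|I\cap J|$. So the intervals intersect, $\pi_I\asymp\pi_J$, and $|I\sd J|$ is the distance between their left ends plus the distance between their right ends. By \eqref{eV} and \eqref{ebin},
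\begin{equation}\label{enear}
 V(I)\asymp\E U+\sum_{J\sim I}\frac{u_J}{(1+|I\sd J|)^{\beta}},\qquad I\in\cI.
\end{equation}

{\bf 1.} In all examples of \cite{K1}, the weights depend only on the right end: $u_{[s,t)}=w_t$. Put $\gamma_t=\sum_{l=1}^tl^{-\beta}$. Then $\E U\asymp\sum_{t\ge2}w_t\gamma_t$. The intervals $J$ with right end $t$ contribute at most $2w_t\gamma_t$ to the sum in \eqref{enear}. Hence $V\asymp\E U$, and Theorem \ref{T1} gives $\|U\|_p\le Cp^2\|U\|_1$.

If $\E U=\infty$, we apply this bound with $p=2$ to the weights $w_t\one\{t\le T\}$ and let $T\to\infty$. The Paley--Zygmund inequality gives $\P(U=\infty)>0$. So for such weights either $U$ lies in all $L^p$ with $p<\infty$, or $U=\infty$ almost everywhere. For instance, if $N=1$ and $w_t=t^{-\alpha}$, the first case holds exactly when $\alpha>3/2$, although $U$ is bounded only when $\alpha>2$.

{\bf 2.} Let $N\ge5$ and let the weights be arbitrary. Since $\beta>2$, the symmetric matrix $K_{IJ}=\one\{I\sim J\}(1+|I\sd J|)^{-\beta}$ has bounded row sums. Also $K_{II}=1$, and $\pi_I\asymp\pi_J$ whenever $K_{IJ}\ne0$. So $K$ has norm at most $C$ on the sequence space $\ell^p$ with weights $\pi_I$. By \eqref{enear} and H\"older's inequality, $W_p\asymp\sum\pi_Iu_I+(\sum\pi_Iu_I^p)^{1/p}$. Thus, for $1\le p<\infty$,
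\begin{equation}\label{eind}
 U\in L^p\quad\Longleftrightarrow\quad\sum_{I\in\cI}\frac{u_I+u_I^p}{|I|^{N/2}}<\infty.
\end{equation}
Moreover, $U$ is finite almost everywhere if and only if $\sum|I|^{-N/2}\min(u_I,1)<\infty$. Sufficiency is clear. If the series diverges, the partial sums $X$ of $\sum\min(u_I,1)L_I$ satisfy $\E X\to\infty$ and, by the case $p=2$, $\E X^2\le C((\E X)^2+\E X)$. The Paley--Zygmund inequality then gives $\P(U=\infty)>0$. These are exactly the criteria that would hold if the $L_I$ were independent, by Rosenthal's inequality and the three series theorem.

{\bf 3.} For $N\le4$, criterion \eqref{eind} fails for every $p>1$, even for weights $0$ and $1$. Now $g(d)=\sum_{l=1}^dl^{1-\beta}$ is unbounded, and we can choose integers $d_j$ with $g(d_j)\asymp2^j$, $j\ge1$. Fix $\gamma>0$ and put $n_j=4\lceil(2^{\gamma j}d_j^2)^{1/\beta}\rceil\ge4d_j$. Give weight $1$ to the intervals
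$$
 [b_j+2s,\ b_j+n_j+2t),\qquad0\le s,t<d_j,\quad j\ge1,
$$
and weight $0$ to all others. Here the $b_j$ grow so fast that intervals with different $j$ are disjoint. The $j$-th group has $\sum\mu_I\asymp d_j^2n_j^{-\beta}\asymp2^{-\gamma j}$. So the series in \eqref{eind} converges for all $p$. On the other hand, \eqref{eV} gives $V(I)\asymp\E U+g(d_j)$ on this group. Hence $W_p$ is finite exactly when $\sum_j2^{(p-1-\gamma)j}$ is, and
$$
 U\in L^p\quad\Longleftrightarrow\quad p<1+\gamma.
$$

{\bf 4.} Finally, we prove that the factor $p^2$ in Theorem \ref{T1} is sharp for every $N$. Choose $m\ge0$ with $2^m\le p<2^{m+1}$, put $n=4\cdot32^m$, and consider the Cantor set
$$
 \cC=\Big\{\sum_{i=0}^{m-1}\varepsilon_i32^i:\ \varepsilon_i\in\{0,1\}\Big\}.
$$
Give weight $1$ to the $4^m$ intervals $[2x,n+2y)$ with $x,y\in\cC$, and weight $0$ to all others. These intervals intersect each other, and their lengths are comparable to $n$. For each $x\in\cC$ there are $2^i$ points of $\cC$ whose highest digit differing from that of $x$ is the $i$-th. They lie at distance at least $32^i/2$ from $x$. Since $\beta\ge1/2$ and $32^{1/4}>2$, every interval $I$ of weight $1$ satisfies
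$$
 V(I)\le C\Big(\max_{x\in\cC}\sum_{x'\in\cC}(1+|x-x'|)^{-1/4}\Big)^2\le C.
$$
As $\E U\le V(I)$, we get $0<W_p\le C$.

Consider the event that the walk is at the same point at all times $2x$ and $n+2y$ with $x,y\in\cC$. On this event $U=4^m$. The gaps between consecutive times are even. For each $i<m$ there are $2^{m-i}$ gaps of length at most $2\cdot32^i$, and there is one more gap of length at most $n$. By \eqref{ebin}, the event has probability at least
$$
 (2n)^{-\beta}\prod_{i=0}^{m-1}(4\cdot32^i)^{-\beta2^{m-i}}\ge e^{-C2^m}\ge e^{-Cp}.
$$
Hence $\|U\|_p\ge e^{-C}4^m\ge cp^2W_p$.

\end{document}
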